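\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\btb}{\mathbf{tb}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\tbb{\overline{tb}}
\DeclareMathOperator\rot{rot}

\begin{document}

\title{Belted cable links and undecidability for Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the links obtained from a cable link of an arbitrary knot type by adding unknots that encircle some of its strands. When the cable and one meridian have maximal Thurston-Bennequin invariants, we classify their Legendrian realizations in terms of simple closed curves on a sphere with marked points. With five components the count already involves Euler's totient function. We then show that every recursively enumerable set can be read from the non-destabilizable realizations of such a link. In particular, there is a hyperbolic link for which no algorithm decides whether a given system of linear equations is satisfied by the Thurston-Bennequin invariants of a non-destabilizable Legendrian representative.
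\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Classification theorems for Legendrian knots in the standard contact $S^3$ have a common shape: one lists the representatives that do not destabilize, and then says when their stabilizations become isotopic. This has been done for the unknot \cite{EF}, torus knots \cite{EH01}, twist knots \cite{ENV}, and many cables \cite{CEM,EH05}. For links, Ding and Geiges \cite{DG} treated an unknot together with one of its cables. Dalton, Etnyre, and Traynor \cite{DET} classified torus links and cable links of uniformly thick, Legendrian simple knot types. Chatterjee, Etnyre, Min, and Rodewald \cite{CEMR} then studied cable links without the simplicity hypothesis, and found stabilized links that are component-wise isotopic without being isotopic.

A folklore conjecture, recorded in \cite[Conjecture~1.1]{DP}, predicts that the list of non-destabilizable representatives is finite in every link type. In the same paper Dynnikov and Prasolov give an algorithm that compares any two Legendrian links. So one might hope that every link type has a classification that can be written down, either as a finite list or at least as finitely many families depending linearly on integer parameters.

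Our aim is to show that this fails, even for links that differ from the cable links of \cite{CEMR} only by some unknotted components. All links will be ordered and oriented, and $\btb(\Lambda)$ denotes the vector of Thurston-Bennequin invariants of the components of $\Lambda$.

\begin{theorem}\label{thm:undecidable}
There is a hyperbolic link type $J$, with unknotted components, for which no algorithm solves the following problem. Given a finite system of linear equations with integer coefficients, decide whether it is satisfied by $\btb(\Lambda)$ for some non-destabilizable Legendrian representative $\Lambda$ of $J$.
\end{theorem}

\begin{remark}
The problem would be decidable if these vectors $\btb(\Lambda)$ formed finitely many families of the form $y+\N w_1+\cdots+\N w_t$. Thus the finiteness conjecture is false for $J$, and it cannot be repaired by allowing linear families. Our results concern links. They give no analogous statement for knots, and they do not settle whether Legendrian simplicity is decidable.
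\end{remark}

We now describe the links we will use. Let $D$ be an oriented disk with interior marked points $p_1,\dots,p_n$, where $n\geq3$. Let $\Sigma$ be the sphere obtained by collapsing $\partial D$ to one more marked point $p_0$. A \dfn{curve} is a simple closed curve in $\Sigma$ that avoids the marked points and has at least two of them on each side. Fix a non-empty sequence of curves $C=(c_1,\dots,c_r)$, which may intersect one another.

Let $K$ be {\bf any knot type}, with maximal Thurston-Bennequin invariant $\tbb(K)$. Identify a tubular neighborhood $V$ of $K$ with $D\times S^1$ using the framing $\tbb(K)$. The \dfn{belted cable} $K_C$ consists of
\begin{itemize}
\item the \dfn{hoop} $F_0$, a meridian of $K$ lying just outside $V$,
\item the \dfn{strands} $F_j=\{p_j\}\times S^1$ for $j=1,\dots,n$, and
\item the \dfn{belts} $\gamma_i=c_i\times\{\theta_i\}$, where $0<\theta_1<\cdots<\theta_r<2\pi$.
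\end{itemize}
The hoop and the belts are oriented counterclockwise. The strands form what \cite{CEMR} calls a $\tbb(K)$-sloped cable. We call $F=F_0\cup\dots\cup F_n$ the \dfn{frame}. A Legendrian representative of $K_C$ has \dfn{maximal frame} if $\tb(F_0)=-1$ and $\tb(F_j)=\tbb(K)$ for $j\geq1$.

%----------------------------------------------------------
\subsection{Belted cables}
%----------------------------------------------------------
An \dfn{equator} is an oriented simple closed loop in $\Sigma$ that passes through every marked point, considered up to isotopy fixing the marked points. We write $i(c,\Gamma)$ for the minimal number of intersections between a curve $c$ and an equator $\Gamma$. Let $G_C$ be the group of orientation-preserving mapping classes of $\Sigma$ that fix every marked point and the isotopy class of every $c_i$.

\begin{theorem}\label{thm:class}
For each Legendrian representative $L$ of $K$ with $\tb(L)=\tbb(K)$ and each equator $\Gamma$, there is a representative $\Lambda(L,\Gamma)$ of $K_C$ with maximal frame and with strands isotopic to $L$. These links have the following properties.
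\begin{enumerate}
\item The link $\Lambda(L,\Gamma)$ does not destabilize, and its belts satisfy
\[
\tb(\gamma_i)=-\tfrac12\, i(c_i,\Gamma).
\]
\item Every representative of $K_C$ with maximal frame is obtained from some $\Lambda(L,\Gamma)$ by stabilizing belts.
\item Links obtained from $\Lambda(L,\Gamma)$ and $\Lambda(L',\Gamma')$ by stabilizing belts are Legendrian isotopic if and only if $L$ is Legendrian isotopic to $L'$, the equators $\Gamma$ and $\Gamma'$ are in the same $G_C$-orbit, and corresponding belts have the same classical invariants.
\end{enumerate}
\end{theorem}

Neither uniform thickness nor Legendrian simplicity of $K$ is needed. We do not classify representatives whose frame is not maximal. This will not matter for our applications, since maximality is itself a linear condition on $\btb$.

The smallest belted cable is already interesting. Let $\varphi$ denote Euler's totient function.

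\begin{theorem}\label{thm:totient}
Let $n=3$ and let $C$ be a single curve surrounding $p_1$ and $p_2$. Consider the representatives of the five-component link $K_C$ with maximal frame and with strands isotopic to a given $L$. Exactly $4\varphi(m)$ of them are non-destabilizable and have $\tb(\gamma_1)=-m$. When $m$ is odd, these $4\varphi(m)$ links are component-wise Legendrian isotopic.

The total number with $\tb(\gamma_1)=-m$ is
\[
a_m=4\sum_{j=1}^m(m-j+1)\varphi(j)\sim\frac{4m^3}{\pi^2},
\]
and $\sum a_mt^m$ is not a rational function.
\end{theorem}

\begin{remark}
Distinct links that are component-wise isotopic were found in \cite{JT} and \cite{CEMR}. Here one link type contains arbitrarily large collections of them. That the order of the strands in an $n$-copy can be a Legendrian invariant goes back to Mishachev \cite{Mi} and to \cite{DET}, and the equator refines this order. The proof of Theorem~\ref{thm:class} is modeled on the classification of $S^1$-invariant contact structures by Giroux \cite{Gi01} and Honda \cite{Ho00b}. It also uses covering arguments in the manner of Kanda \cite{Ka} and Honda's technique of capping off dividing sets.
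\end{remark}

%----------------------------------------------------------
\subsection{Meanders}
%----------------------------------------------------------
The totient appears because an equator must be connected. With more marked points, connectedness becomes a much richer condition.

A \dfn{meander} is a pair $\mu=(\alpha,\beta)$ of non-crossing perfect matchings of $\{1,\dots,2N\}$, with $N\geq1$. Drawing $\alpha$ by arcs above a line and $\beta$ by arcs below it gives a collection of disjoint circles. We write $\kappa(\mu)$ for their number, and call $\mu$ \dfn{connected} if $\kappa(\mu)=1$. A matching $\alpha$ has \dfn{complexity at most $R$} if $\{1,\dots,2N\}$ can be cut into at most $R$ intervals on each of which $\alpha(i)+i$ is constant. A meander has complexity at most $R$ if both of its matchings do. Such a meander is recorded by a list of integers of fixed length, namely the endpoints of the intervals and the constants.

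A \dfn{Presburger set} is a subset of $\Z^d$ defined by a first-order formula in addition and order. We call $X\subset\Z^d$ \dfn{representable} if there are an integer $R$ and a Presburger set $Y$ such that
\[
x\in X\iff (x,\mu)\in Y\text{ for some connected $\mu$ of complexity at most $R$.}
\]

\begin{theorem}\label{thm:meander}
Every recursively enumerable subset of $\N$ is representable.
\end{theorem}

\begin{remark}
The proof uses the subtractive algorithm of Arnoux and Rauzy \cite{AR}. The associated foliations and systems of partial isometries were studied by Arnoux and Yoccoz and by Levitt; see \cite{AS,DHS}. Its last step, which obtains multiplication from divisibility and a relation of polynomial growth, goes back to Kosovskii \cite{Ko}. Divisibility alone would not suffice \cite{Li}.

The closest results are the recent proofs that word equations with length constraints are undecidable \cite{Ga,Tern}, the second of which also rests on a ternary Euclidean algorithm. We need a statement about a single connected planar curve, and we prove it directly. Earlier, Karnauhova and Liebscher \cite{KL} showed that $\kappa$ is not in general given by a greatest common divisor formula.
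\end{remark}

%----------------------------------------------------------
\subsection{Linear conditions on Thurston-Bennequin invariants}
%----------------------------------------------------------
Combining Theorems~\ref{thm:class} and~\ref{thm:meander} gives our main result.

\begin{theorem}\label{thm:re}
Let $K$ be a knot type and $A$ a recursively enumerable set of positive integers. There are a belted cable $K_C$ and a finite union $Z$ of affine subspaces of $\Q^{n+1+r}$ such that
\[
A=\{-\tb(\gamma_1):\Lambda\text{ represents $K_C$, does not destabilize, and }\btb(\Lambda)\in Z\}.
\]
If $K$ is the unknot, then $K_C$ can be taken to be hyperbolic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Apply Theorem~\ref{thm:re} to the unknot and to a set $A$ that is not recursive, and let $J=K_C$. Given a positive integer $a$, add the equation $\tb(\gamma_1)=-a$ to each of the finitely many systems defining $Z$. An algorithm as in the statement would then decide whether $a\in A$.
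\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Belted cables}\label{sec:belts}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the proofs of Theorems~\ref{thm:class} and~\ref{thm:totient}. We use the basic tools of convex surface theory freely \cite{Gi91,Ho00a}. We also need discretization of isotopy \cite{Co,Ho02}. It says that two convex surfaces that are smoothly isotopic relative to a neighborhood of their Legendrian boundary are related by isotopies through convex surfaces and finitely many bypass attachments, from either side. A bypass is \dfn{trivial} if attaching it does not change the dividing set, up to isotopy relative to the boundary.

Call a tight contact structure $\xi$ on $V$ \dfn{standard} if the strands are Legendrian with contact framing equal to the product framing, and $\partial V$ is convex with two dividing curves parallel to the strands. Removing standard neighborhoods of the strands leaves $W=P\times S^1$, where $P$ is a sphere with $n+1$ holes. Every torus in $\partial W$ has two vertical dividing curves. We put these tori in standard form, with the components of the $\partial P\times\{\theta\}$ as ruling curves. We also arrange that on a collar of $\partial W$ the structure $\xi$ is invariant in the $S^1$ direction and in the normal direction.

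A \dfn{page} is a convex surface in $W$ that is isotopic to a level $P\times\{\theta\}$ and agrees with a level in each component of the collar. Projection identifies a page with $P$, up to isotopy relative to the boundary. Collapsing the boundary components of $P$ to points gives $\Sigma$.

\begin{lemma}\label{lem:equator}
The dividing set of a page, oriented as the boundary of the positive region $R_+$, becomes an equator in $\Sigma$.
\end{lemma}

\begin{proof}
Cap off the page with convex meridian disks in the neighborhoods of the strands. Each of these has one dividing arc. The result is a convex disk in a tight manifold whose boundary has $\tb=-1$, so its dividing set is a single arc. This arc crosses each capping disk once.
\end{proof}

\begin{lemma}\label{lem:slab}
Suppose that the two ends of $P\times[a,b]$ are pages with the same dividing set. Then any tight contact structure on $P\times[a,b]$ that agrees with $\xi$ near the boundary is isotopic to $\xi$ relative to the boundary. The same holds for $W$ cut open along one page.
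\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equator}, $R_+$ is a disk that meets every component of $\partial P$. So it contains $n$ disjoint arcs that cut $P$ into a disk. Let $\eta$ be one of them, and round the edges of $P\times[a,b]$. The two ends have opposite boundary orientations, so the boundary of $\eta\times[a,b]$ runs through the positive region at one end and the negative region at the other. Its vertical sides can be taken disjoint from the dividing curves of $\partial W$. Hence it meets the dividing set exactly twice.

The disks $\eta\times[a,b]$ can therefore be made convex with one dividing arc each. They cut $P\times[a,b]$ into a ball, on which the tight contact structure is unique \cite{El}.
\end{proof}

The next lemma is the source of all the rigidity in this paper.

\begin{lemma}\label{lem:trivial}
Every bypass in $W$ attached to a page is trivial.
\end{lemma}

\begin{proof}
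Suppose first that two consecutive intersection points of the attaching arc with the dividing set lie on the same dividing arc. Since $R_\pm$ are disks, the attaching arc then forms a bigon with the dividing set. Considering an innermost bigon, we see that the attachment is either trivial or creates a contractible closed dividing curve \cite{Ho02}. The latter is excluded by tightness. We will show that no other attaching arc can occur.

Cut $W$ along the page. By Lemma~\ref{lem:slab}, the result embeds in an $\R$-invariant contact structure on $P\times\R$, with the bypass attached to $P\times\{0\}$. Lift the bypass to the universal cover. It lies in $\Delta\times\R$ for some compact disk $\Delta$ in the universal cover of $P$, with $\partial\Delta$ transverse to the dividing set. The dividing set of $\Delta$ consists of chords. If we are not in the case above, the attaching arc meets three different chords, because the middle chord separates the other two.

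We now enlarge $\Delta$ to a sphere. As long as there are more than three chords, some two adjacent endpoints belong to different chords that are not both met by the attaching arc. Join them by an arc in a collar added to $\Delta$. This reduces the number of chords, creates no closed curve, and keeps our three chords distinct. We end with a disk having three parallel chords, and the bypass rotates this picture by $60^\circ$. Two such pictures glued along their boundaries give one circle if they differ by this rotation, and three circles if they agree. So we obtain a sphere $S\supset\Delta$ and a circle $\Gamma_S\subset S$ that extends the dividing set of $\Delta$ and is turned into three circles by the attachment.

The invariant contact form $\beta+u\,dt$ on $\Delta\times\R$ extends over $S\times\R$ with dividing set $\Gamma_S$. Indeed, the contact condition is $u\,d\beta+\beta\wedge du>0$, which away from $u=0$ says that $d(\beta/u)>0$. Extend $u$ so that it vanishes transversely exactly on $\Gamma_S$, and extend $\beta$ near $\Gamma_S$ with $\beta\wedge du>0$. What remains of $S\setminus\Delta$ after removing $\{|u|<\epsilon\}$ is a union of disks. The integral of $\beta/u$ over the boundary of each disk has a positive contribution of order $1/\epsilon$ from $\{|u|=\epsilon\}$ and a contribution $O(|\log\epsilon|)$ from $\partial\Delta$. For small $\epsilon$ it is positive, so $\beta/u$ extends over each disk as a primitive of a positive area form.

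Now $S\times\R$ is tight by Giroux's criterion, yet attaching the bypass produces a convex sphere with three dividing curves. This is a contradiction.
\end{proof}

The rotation of each component of the collar of $\partial W$ extends to a contact isotopy of $W$. So after a contact isotopy, any two pages are smoothly isotopic relative to a neighborhood of the boundary. Discretization and Lemma~\ref{lem:trivial} now give the following.

\begin{proposition}\label{prop:pages}
All pages have the same dividing set, up to isotopy of $P$ relative to its boundary. In particular, a standard contact structure on $V$ determines an equator. \qed
\end{proposition}

This equator does not depend on the neighborhoods chosen for the strands. Any two choices contain a common smaller one, and a page extends to the smaller one by convex annuli. By Lemma~\ref{lem:equator}, the dividing arcs simply cross these annuli.

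We now return to $S^3$. Given a representative of $K_C$ with maximal frame, choose an orientation-preserving diffeomorphism of $S^3$ that identifies it with the fixed smooth link $K_C$. This gives a tight contact structure $\xi$ for which $K_C$ is Legendrian. A \dfn{sleeve} is the image of $V$ under an ambient isotopy preserving the frame, on which $\xi$ is standard. A sleeve need not contain the belts.

\begin{lemma}\label{lem:sleeve}
Let $V'$ be the image of $V$ under an ambient isotopy preserving the frame. If $\partial V'$ is convex and contains a Legendrian meridian with $\tb=-1$, then $V'$ is a sleeve and is a standard neighborhood of each strand.
\end{lemma}

\begin{proof}
The meridian meets the dividing set twice, and the dividing curves are not meridians since $\xi$ is tight. So there are two dividing curves, of some integer slope $q$. Thus $V'$ is a standard neighborhood of a Legendrian representative of $K$, and $q\leq\tbb(K)$.

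Each strand is a core of $V'$. The thickened torus between its standard neighborhood and $\partial V'$ has boundary slopes $\tbb(K)$ and $q$, and it contains no convex torus of meridional slope. By \cite{Ho00a}, this forces $q=\tbb(K)$ and the thickened torus to be $I$-invariant.
\end{proof}

To compare different sleeves, note that restriction from $H^1(S^3\setminus(\operatorname{int}V\cup F_0))$ to $H^1(\partial V)$ is an isomorphism. So the projection $V\to D$ extends to a map
\[
\pi\colon S^3\setminus F\to D\setminus\{p_1,\dots,p_n\}
\]
that sends the outside of $V$ to $\partial D$. On a page of any sleeve, $\pi$ is homotopic to an orientation-preserving embedding, which is unique up to isotopy. Hence every sleeve determines an equator in $\Sigma$.

\begin{proposition}\label{prop:invariant}
All sleeves determine the same equator $\Gamma(\xi)$. Changing the identification of the Legendrian link with $K_C$ changes $\Gamma(\xi)$ by an element of $G_C$.
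\end{proposition}

\begin{proof}
Let $V'$ and $V''$ be sleeves. Choose standard neighborhoods of the strands inside both of them. Choose a standard neighborhood $N(F_0)$ disjoint from both, with boundary ruled by Seifert longitudes. Extend a page of $V'$ by a convex annulus outside $V'$ that ends on a ruling curve of $\partial N(F_0)$, and do the same for $V''$. We take both annuli to be isotopic to images of the obvious annulus between $\partial V$ and $F_0$. Then the resulting surfaces $Q'$ and $Q''$ are isotopic in the exterior of the frame. The proof of Lemma~\ref{lem:equator} applies to them, so their dividing sets give the equators of $V'$ and $V''$.

As before, we may discretize the isotopy. It remains to see that a bypass attached to an intermediate surface $Q$ is trivial. A smooth isotopy fixing $Q$ pushes the bypass into a thin neighborhood of $Q$. Hence some solid torus $V^*$, isotopic to $V$ as in Lemma~\ref{lem:sleeve}, contains the bypass and meets $Q$ in the complement of a thin collar of $Q\cap\partial N(F_0)$. Near $Q$ we may take $\partial V^*$ to be a parallel copy of $\partial N(F_0)$. Then $\partial V^*\cap Q$ is a Legendrian meridian with $\tb=-1$. After a perturbation of $\partial V^*$ away from $Q$, Lemma~\ref{lem:sleeve} shows that $V^*$ is a sleeve with page $Q\cap V^*$. So the bypass is trivial by Lemma~\ref{lem:trivial}.

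For the second statement, let $f$ be an orientation-preserving diffeomorphism of $S^3$ that preserves each oriented component of $K_C$. If $K$ is the unknot, then $\partial V$ is parallel to $\partial N(F_0)$. Otherwise, $\partial V$ separates $P\times S^1$ from a composing space whose fibers are meridians of $K$, so it is a JSJ torus of the exterior of the frame. In either case $f(V)$ is isotopic to $V$ by an isotopy preserving the frame. Thus $f$ takes sleeves for $\xi$ to sleeves for $f_*\xi$. It also takes pages to pages, since an incompressible copy of $P$ in $P\times S^1$ with the boundary of a level is isotopic to a level.

It follows that on a page, $\pi\circ f$ is homotopic to $\phi\circ\pi$ for a mapping class $\phi$ fixing the marked points, and $\Gamma(f_*\xi)=\phi(\Gamma(\xi))$. The belt $\gamma_i$ is homotopic in $S^3\setminus F$ to the copy of $c_i$ on this page, and $f(\gamma_i)=\gamma_i$. So $\phi$ fixes each $c_i$.
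\end{proof}

Thus the $G_C$-orbit of the equator is an invariant of the Legendrian link. Sleeves are defined using only the frame, so stabilizing a belt does not change the equator.

\begin{lemma}\label{lem:bound}
We have $\tb(\gamma_i)\leq-\frac12\,i(c_i,\Gamma(\xi))$ for each $i$. If the inequality is strict, then the link destabilizes along $\gamma_i$.
\end{lemma}

\begin{proof}
Enlarge $V$ so that the hoop lies on $\partial V$. Make $\partial V$ convex, with the hoop as a ruling curve, and then push the hoop slightly outward by a Legendrian isotopy. By Lemma~\ref{lem:sleeve}, $V$ is now a sleeve that contains the belts.

The framing that $\gamma_i$ gets from its level is the Seifert framing, and $\tb(\gamma_i)<0$. So these levels can be perturbed, fixing the belts, to disjoint pages $P_1,\dots,P_r$. Then $-2\tb(\gamma_i)$ is the number of times $\gamma_i$ meets the dividing set of $P_i$. This proves the inequality.

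If it is strict, Legendrian realize a curve isotopic to $\gamma_i$ and in minimal position on a nearby parallel copy of $P_i$. A convex annulus between the two curves contains a bypass along $\gamma_i$, by the imbalance principle. This bypass destabilizes $\gamma_i$ in the complement of the other components \cite{EH01}.
\end{proof}

Call the link \dfn{efficient} if equality holds in Lemma~\ref{lem:bound} for every $i$.

\begin{lemma}\label{lem:unique}
Two efficient links with Legendrian isotopic strands, and with equators in the same $G_C$-orbit, are Legendrian isotopic.
\end{lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be the two contact structures, with $\Gamma(\xi')=\phi(\Gamma(\xi))$ and $\phi\in G_C$. For each of them choose a sleeve and pages as in the proof of Lemma~\ref{lem:bound}, and use primes for the second link. By Proposition~\ref{prop:pages}, there are product coordinates in which the $P_i$ are levels with one and the same dividing set $\Gamma$. The same holds for the $P_i'$, with dividing set $\Gamma'$.

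Represent $\phi$ by a diffeomorphism $\psi$ of $P$ that takes $\Gamma$ to $\Gamma'$, respects the signs of the regions, and makes $\psi\times\mathrm{id}$ a contactomorphism of the collars. The curves $\psi(\gamma_i)$ and $\gamma_i'$ are isotopic, and both are in minimal position with respect to $\Gamma'$. So an isotopy supported in the interior of $P$ and preserving $\Gamma'$ takes one to the other. Inserting this isotopy in the levels near $P_i$, we get a diffeomorphism $g\colon W\to W'$ that matches the pages, their dividing sets, and the belts.

Near $P_i'$ we can write both $g_*\xi$ and $\xi'$ as $\ker(\beta+u\,dt)$, with the same function $u$. The linear path between the two forms $\beta$ consists of contact forms, and all of them vanish on the tangent line of $\gamma_i'$. Apply Gray's theorem to this path, as in the proof of Giroux's flexibility theorem. This deforms $g$ so that it is a contactomorphism near the pages, and it moves $g(\gamma_i)$ by a Legendrian isotopy near $P_i'$. By Lemma~\ref{lem:slab}, we can then make $g$ a contactomorphism between consecutive pages. Finally, extend $g$ over the standard neighborhoods of the strands, taking cores to cores.

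We now have two co-orientation-preserving contact embeddings of $(V,\xi)$ into the standard $S^3$, one given by inclusion and one by $g$. By Lemma~\ref{lem:sleeve}, $V$ is a standard neighborhood of $F_1$, and the two embeddings are Legendrian isotopic on $F_1$. Shrinking toward $F_1$ shows that they are contact isotopic. This is the usual argument that Legendrian satellites are well defined \cite{NT}. The isotopy matches the strands and the belts. The two hoops are then ruling curves on the same torus, so they can be matched as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take the $n$-copy of $L$ inside a standard neighborhood of $L$ ruled by meridians, and take the hoop to be a push-off of a ruling curve. This is a maximal frame with some equator $\Gamma_0$. There is an orientation-preserving diffeomorphism $h$ of $D$, fixing $\partial D$ and permuting the marked points, with $h(\Gamma)=\Gamma_0$. Pulling back by $h\times\mathrm{id}$, we may assume that the equator is $\Gamma$. On $r$ parallel pages, Legendrian realize the curves $c_i$ in minimal position. This gives an efficient link $\Lambda(L,\Gamma)$, which is well defined by Lemma~\ref{lem:unique}.

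The components of its frame have maximal Thurston-Bennequin invariant, so they do not destabilize. A destabilization of a belt would have the same equator and would contradict Lemma~\ref{lem:bound}. This proves Item~(1).

By Lemma~\ref{lem:bound}, any representative with maximal frame destabilizes to an efficient one. So Item~(2) follows from Lemma~\ref{lem:unique}.

The conditions in Item~(3) are necessary by Proposition~\ref{prop:invariant}. They are sufficient by Lemma~\ref{lem:unique}, since the classical invariants determine how many stabilizations of each sign were applied to each belt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:totient}]
By Theorem~\ref{thm:class}, we must count pairs $(c,\Gamma)$, with $c$ separating $p_1,p_2$ from $p_0,p_3$, up to mapping classes that fix the marked points. Identify $\Sigma$ with the quotient of $\R^2$ by the maps $v\mapsto\pm v+w$, where $w\in2\Z^2$. We do this so that the marked points are the images of $\Z^2$, the point $p_0$ is the image of $0$, and $\Gamma$ is the image of the grid lines with a fixed orientation. This identification is unique up to isotopy.

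What remains is the slope $a/b\in\Q\cup\{\infty\}$ of $c$, in lowest terms, and the choice of which point on the far side of $c$ from $p_0$ is called $p_1$. We have
\begin{equation}\label{eq:pillow}
i(c,\Gamma)=2(|a|+|b|).
\end{equation}
There are $2\varphi(m)$ slopes with $|a|+|b|=m$, and so there are $4\varphi(m)$ links.

The belt of such a link bounds a convex disk in its capped page, and this disk has $m$ dividing arcs. By minimality, every outermost arc passes through one of the two capping disks inside it. So the arcs are parallel, and they cut the disk into $m+1$ regions of alternating sign. For odd $m$ this gives $\rot(\gamma_1)=0$, and the belts are Legendrian isotopic by \cite{EF}.

A belt with $\tb=-j$ has $m-j+1$ stabilizations with $\tb=-m$, which gives the formula for $a_m$. The asymptotic formula follows from $\sum_{j\leq m}\varphi(j)\sim3m^2/\pi^2$. Hence $(1-t)^4\sum a_mt^m$ tends to $24/\pi^2$ as $t\to1^-$. For a rational function with integer Taylor coefficients, this limit would be rational.
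\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Meanders}\label{sec:meanders}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem~\ref{thm:meander} by constructing a series of representable relations, ending with multiplication. For meanders of bounded complexity, the statement $\alpha(i)=j$ is a Presburger condition on $i$, $j$, and $\mu$. So every first-order description of one such meander in terms of others is a Presburger condition.

Suppose that $i$ and $i+1$ lie on different circles of a meander. The \dfn{join at $i$} replaces the upper arcs $\{i,\alpha(i)\}$ and $\{i+1,\alpha(i+1)\}$ by $\{i,i+1\}$ and $\{\alpha(i),\alpha(i+1)\}$. It merges the two circles and changes $\alpha$ at four points.

\begin{lemma}\label{lem:closure}
Representable sets include the Presburger sets. They are closed under projections, preimages by Presburger maps, finite unions, and finite intersections.
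\end{lemma}

\begin{proof}
Only intersections need an argument. Place two meanders $\mu$ and $\mu'$ side by side, and join at the last point of $\mu$. The result has bounded complexity and has $\kappa(\mu)+\kappa(\mu')-1$ circles. So it is connected exactly when both $\mu$ and $\mu'$ are.
\end{proof}

We next show that a connected meander can certify an approximate upper bound for the number of circles in another meander.

\begin{lemma}\label{lem:count}
For each $R$ there is a representable relation $E(\mu,y)$, between meanders of complexity at most $R$ and integers $y\geq1$, such that
\[
\kappa(\mu)\leq y\ \Longrightarrow\ E(\mu,y)\ \Longrightarrow\ \kappa(\mu)\leq6y.
\]
\end{lemma}

\begin{proof}
Let $\mu=(\alpha,\beta)$, and let $R'$ be a constant to be determined by $R$. Declare that $E(\mu,y)$ holds if there is a connected meander $(\alpha',\beta)$ of complexity at most $R'$, with $\alpha'=\alpha$ outside $R'$ intervals that contain at most $6y$ points in all. This relation is representable. If it holds and $\mu$ is disconnected, then every circle of $\mu$ meets these intervals, since otherwise it would be a circle of $(\alpha',\beta)$. So $\kappa(\mu)\leq6y$.

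Now suppose that $\kappa(\mu)\leq y$. Call the gap between $i$ and $i+1$ \dfn{plain} if
\[
\alpha(i+1)=\alpha(i)-1\neq i\quad\text{and}\quad\beta(i+1)=\beta(i)-1\neq i.
\]
All but at most $4R$ gaps are plain. Call a bounded complementary region of the circles plain if all of its gaps are. Such a region is a cycle of strips, so it is an annulus, and each of its gaps runs from one boundary circle to the other. The tree dual to the circles thus has at most $4R+1$ vertices that are not plain, and its plain vertices have degree two. So the circles fall into at most $4R$ chains, with consecutive circles in a chain bounding a plain annulus.

Consider $w$ consecutive circles of a chain, with $w$ odd. Crossing the annuli along the line, we find $w$ consecutive points, one on each circle. Their upper arcs form a band of $w$ parallel arcs. Number the arcs $1,\dots,w$, and call the ends of the $j$th arc $l_j$ and $r_j$, with the $l_j$ at the same end of the band. Replace these arcs by
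\[
\{l_j,l_{w-j}\}\ \ (1\leq j<w),\qquad\{r_j,r_{w+2-j}\}\ \ (1<j\leq w),\qquad\{l_w,r_1\}.
\]
The new arcs can be drawn disjointly inside the band. They merge the $w$ circles into one, which visits them in the order $1,w-1,3,w-3,\dots,2,w$.

Do this in every chain, leaving out an end circle when the chain has even length. At most $8R$ circles remain, and we merge them by joins. We have performed a number of operations bounded in terms of $R$, each of which raises the complexity by a bounded amount. This determines $R'$. The first step changes $\alpha$ at no more than $2\kappa(\mu)$ points, and the joins at no more than $4\kappa(\mu)$ points. So $E(\mu,y)$ holds.
\end{proof}

We will apply this to one family of meanders. Let $x=(x_1,x_2,x_3)$ be a non-zero vector of non-negative integers. Arrange $x_1+x_2+x_3$ points on a circle in three consecutive blocks $I_1,I_2,I_3$ of sizes $x_1,x_2,x_3$. Consider the three involutions that reverse the intervals $I_1I_2$, $I_2I_3$, and $I_3I_1$. Let $k(x)$ be the number of classes of the equivalence relation they generate. It is symmetric in the three coordinates and at most $x_1+x_2+x_3$. For any $x\in\R^3$ put
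\[
\delta(x)=\min(x_2+x_3-x_1,\ x_3+x_1-x_2,\ x_1+x_2-x_3).
\]
If $\delta(x)>0$, then all coordinates of $x$ are positive.

\begin{lemma}\label{lem:k}
The function $k$ has the following properties.
\begin{enumerate}
\item $k(x_1+x_2+x_3,x_2,x_3)=k(x_1,x_2,x_3)$.
\item $k(x)\geq\delta(x)/2$.
\item There is a representable relation $B(x,y)$, for $y\geq 1$, such that
\[
k(x)\leq y\ \Longrightarrow\ B(x,y)\ \Longrightarrow\ k(x)\leq24y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~(1), take the larger system and write its first block as $I_1=J_2J_1J_3$, where $J_i$ has size $x_i$. The reversal of $I_1I_2$ exchanges $I_2$ with $J_2$ and reverses $J_1J_3$. The reversal of $I_3I_1$ exchanges $I_3$ with $J_3$ and reverses $J_2J_1$. Together, the two exchanges give an order-reversing bijection from $I_2I_3$ to $J_3J_2$. It carries the reversal of $I_2I_3$ to the reversal of $J_3J_2$. So the classes correspond to those of the system with blocks $J_2,J_1,J_3$.

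For Item~(2), assume that $\delta(x)>0$ and that $x_1$ is the largest coordinate. Number the points of each block starting from $1$. Take a point $s$ of $I_1$ with $x_1-x_3+1\leq s\leq x_2$. There are $\delta(x)$ such points. The three reversals, applied in turn, send $s$ to the point $x_2+1-s$ of $I_2$, then to the point $s+x_3-x_2$ of $I_3$, and then to the point
\[
s'=x_1+x_2-x_3+1-s
\]
of $I_1$. The map $s\mapsto s'$ is an involution of the given range. Every point is in the domain of exactly two reversals, and this path uses both of them. So the class of $s$ meets $I_1$ only in $s$ and $s'$.

For Item~(3), take six consecutive blocks on a circle, of sizes $2x_1$, $2x_2$, $2x_3$, $2x_1$, $2x_2$, $2x_3$. Let $\alpha$ reverse the unions of blocks $1$ and $2$, of blocks $3$ and $4$, and of blocks $5$ and $6$. Let $\beta$ reverse the unions of blocks $2$ and $3$, of blocks $4$ and $5$, and of blocks $6$ and $1$. Cutting the circle open gives a meander $\mu(x)$ of complexity at most $6$, which depends on $x$ in a Presburger way.

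Identify opposite blocks, and identify the points within each block in consecutive pairs. This is a four-to-one map onto $I_1\cup I_2\cup I_3$, and it takes each circle of $\mu(x)$ onto a class. Hence $k(x)\leq\kappa(\mu(x))\leq4k(x)$, and we can take $B(x,y)$ to be $E(\mu(x),4y)$.
\end{proof}

\begin{lemma}\label{lem:div}
The relation ``$m$ is positive and odd, and $m$ divides $a$'' is representable.
\end{lemma}

\begin{proof}
For each fixed $m$ this is a Presburger condition, so we may assume that $m=2d+1>2500$. We may also assume that $a\geq0$. Let $b\in\{0,\dots,m-1\}$ be the residue of $a$ modulo $m$. By Lemma~\ref{lem:k}(1), we have $k(a,d,d+1)=k(b,d,d+1)$.

If $b=0$, this equals $k(0,d,1)=k(0,0,1)=1$, so $B((a,d,d+1),1)$ holds. Conversely, if $B((a,d,d+1),1)$ holds, then
\[
\min(m-b,\,b-1)=\delta(b,d,d+1)\leq48.
\]
So $a$ is congruent modulo $m$ to an integer $e$ with $|e|\leq49$.

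Now require $B$ to hold for both $a$ and $50a$. This is true when $m$ divides $a$. In the other direction, it gives $a\equiv e$ and $50e\equiv e'$ with $|e|,|e'|\leq49$. Since $m>2500$, we get $50e=e'$, and so $e=0$.
\end{proof}

The main step is to represent a relation of polynomial growth. Consider the linear map
\[
M(x_1,x_2,x_3)=(x_1+x_2+x_3,\ x_1,\ x_2).
\]
It has determinant $1$, and Lemma~\ref{lem:k}(1) gives $k(Mx)=k(x)$ for all non-zero $x\geq0$. Its characteristic polynomial $t^3-t^2-t-1$ is irreducible. It has a real root $\lambda>1$ and non-real roots $\omega,\bar\omega$, with $\lambda|\omega|^2=1$.

Choose real-linear coordinates $(s,z)\colon\R^3\to\R\times\mathbb{C}$ in which $M(s,z)=(\lambda s,\omega z)$. By the Perron-Frobenius theorem, we can take $s$ to be positive on non-zero vectors $x\geq0$, and the ray $\{s>0,\ z=0\}$ consists of positive vectors. By irreducibility, $z$ does not vanish on any non-zero integer vector. On the half-space $s>0$ put
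\[
\zeta=|z|/s\qquad\text{and}\qquad\nu=(s|z|^2)^{1/3}=s\,\zeta^{2/3}.
\]
Then $M$ preserves $\nu$ and multiplies $\zeta$ by $\lambda^{-3/2}$. Below, $\lesssim$, $\gtrsim$, and $\asymp$ denote comparisons up to positive constants that do not depend on the variables.

\begin{lemma}\label{lem:norm}
There are $T_1,\dots,T_l\in\Z[M]$ and $\epsilon>0$ with the following property. For every integer vector $v$ with $s(v)>0$ and $\zeta(v)\leq\epsilon$, all the vectors $T_iv$ are positive and
\[
\max_i k(T_iv)\asymp\nu(v).
\]
\end{lemma}

\begin{proof}
The algebra $\R[M]$ consists of all maps $(s,z)\mapsto(as,bz)$ with $a\in\R$ and $b\in\mathbb{C}$, and $\Q[M]$ is dense in it. So for each $u$ in the compact set
\[
\{s=1,\ 1\leq|z|\leq\lambda^{3/2}\}
\]
there is a $T\in\Z[M]$ with $\delta(Tu)>0$. By compactness, finitely many of these maps $T_1,\dots,T_l$ satisfy
\[
\max_i\delta(T_iu)\gtrsim s(u)\qquad\text{whenever $s(u)>0$ and }1\leq\zeta(u)\leq\lambda^{3/2}.
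\]
Each $T_i$ sends some vector with $s>0$ to a positive vector, so it multiplies $s$ by a positive number. It therefore preserves the ray $\{s>0,\ z=0\}$. Choose $\epsilon<1$ so that every vector $u$ with $s(u)>0$ and $\zeta(u)\leq\epsilon$ is positive and has all $T_iu$ positive.

Let $v$ be as in the statement, so that $\zeta(v)>0$. Choose $j\geq0$ so that the integer vector $u=M^{-j}v$ satisfies $\epsilon\lambda^{-3/2}<\zeta(u)\leq\epsilon$. Since $T_i$ commutes with $M$ and $T_iu$ is positive, we get
\[
k(T_iv)=k(M^jT_iu)=k(T_iu)\lesssim s(u)\asymp\nu(u)=\nu(v)
\]
for every $i$.

For the lower bound, choose $j\geq0$ instead so that $1\leq\zeta(u)<\lambda^{3/2}$. Then $\delta(T_iu)\gtrsim s(u)$ for some $i$. In particular $T_iu$ is positive, and Lemma~\ref{lem:k}(2) gives
\[
k(T_iv)=k(T_iu)\gtrsim s(u)\asymp\nu(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
There is a representable relation $U(x,y)$, for integers $x\geq1$ and $y\geq0$, such that
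\[
y\leq x^3\ \Longrightarrow\ U(x,y)\ \Longrightarrow\ y\lesssim x^3.
\]
\end{lemma}

\begin{proof}
Let $\Omega\subset\{s>0,\ \zeta\leq\epsilon\}$ be an open cone that contains the ray $\{s>0,\ z=0\}$ and is defined by finitely many rational linear inequalities. For $v\in\Omega$, the first coordinate satisfies $v_1\asymp s(v)$. Let $e=(1,0,0)$, and let $H$ be a large integer. Declare that $U(x,y)$ holds if there is a $v\in\Z^3$ such that $v$ and $v+e$ are in $\Omega$, we have $y\leq v_1$, and
\[
B(T_iv,Hx)\quad\text{and}\quad B(T_i(v+e),Hx)\quad\text{hold for all $i$.}
\]
This relation is representable by Lemma~\ref{lem:closure}.

Suppose that $y\leq x^3$. There is a $j_0$ such that $M^je$ and $M^je+e$ lie in $\Omega$ for all $j\geq j_0$. Let $v=M^je$ for the least $j\geq j_0$ with $v_1\geq x^3$. Then $s(v)\lesssim x^3$ and $|z(v)|\leq|z(e)|$. Hence $\nu(v)\lesssim x$ and $\nu(v+e)\lesssim x$. By Lemma~\ref{lem:norm}, we can fix $H$, independently of $x$ and $y$, so that $U(x,y)$ holds.

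Conversely, suppose that $v$ is a witness for $U(x,y)$. Lemma~\ref{lem:norm} gives $\nu(v)\lesssim x$ and $\nu(v+e)\lesssim x$. One of $v$ and $v+e$ has $|z|\geq|z(e)|/2>0$, and this vector has $s=\nu^3/|z|^2\lesssim x^3$. So $y\leq v_1\lesssim x^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meander}]
We claim that for all sufficiently large odd $x$ and all $y\geq0$,
\[
y=x^2\iff U(x,y)\text{ holds and $x+2j$ divides $y-4j^2$ for }j=0,1,2,3.
\]
The forward implication is clear. For the reverse one, note that $y-x^2$ is divisible by each of $x$, $x+2$, $x+4$, and $x+6$. These numbers are pairwise coprime, except that the first and last may share a factor of $3$. So their least common multiple is at least $x^4/3$. On the other hand, $|y-x^2|\lesssim x^3$. For large $x$ this forces $y=x^2$.

By Lemmas~\ref{lem:closure}, \ref{lem:div}, and~\ref{lem:growth}, squaring of positive odd integers is representable, since the finitely many small cases can be listed. The identities
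\[
(2x+1)^2=4x^2+4x+1\qquad\text{and}\qquad(x+y)^2=x^2+2xy+y^2
\]
then show that multiplication on $\N$ is representable. Hence every Diophantine set is representable. By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Ma}, every recursively enumerable set is Diophantine.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear conditions on Thurston-Bennequin invariants}\label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem~\ref{thm:re}, we must recognize connected meanders from the intersection numbers of equators. We write $m(c,\Gamma)=\frac12i(c,\Gamma)$.

\begin{proposition}\label{prop:encode}
Let $A\subset\N$ be representable. There are a marked sphere $\Sigma_0$, pairwise non-isotopic curves $d_1,\dots,d_l$ in it, and a Presburger set $Y\subset\N^{1+l}$ such that $a\in A$ if and only if
\[
(a,m(d_1,\Gamma),\dots,m(d_l,\Gamma))\in Y
\]
for some equator $\Gamma$ of $\Sigma_0$.
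\end{proposition}

\begin{proof}
Suppose that $A$ is represented using meanders of complexity at most $R$. Let $\Sigma_0$ have $h=4R+4$ marked points, all lying on a circle $O$. Triangulate $\Sigma_0$ by the arcs of $O$ between consecutive marked points together with diagonals in each hemisphere. For an edge $e$, let $\hat e$ be the boundary of a thin neighborhood of $e$. These will be the curves $d_1,\dots,d_l$.

Consider closed $1$-manifolds $G\subset\Sigma_0$ that contain all the marked points. Call $G$ \dfn{normal} if each of its pieces in a triangle joins two different sides, or joins a vertex to the opposite side, or is an edge. Every equator can be isotoped to be normal, and normal position minimizes intersections with the edges. Let $x_e(G)$ be $-1$ if $e\subset G$, and otherwise the number of times $G$ crosses the interior of $e$. In each triangle, the numbers of crossings with the three sides determine the number of pieces of each kind. So the $x_e(G)$ determine $G$ up to isotopy.

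For a normal equator we have
\[
m(\hat e,\Gamma)=x_e(\Gamma)+2.
\]
Indeed, $\hat e$ meets $\Gamma$ in $2x_e(\Gamma)+4$ points. If $e\subset\Gamma$ this number is $2$, which is minimal. Otherwise, a bigon between $\hat e$ and $\Gamma$ would give an arc of $\Gamma$ that is parallel to part or all of $e$, and normality excludes this.

Now take a meander $(\alpha,\beta)$ of complexity at most $R$ with at least $h$ points, in which no arc belongs to both $\alpha$ and $\beta$. The last condition is automatic if the meander is connected. Call an arc \dfn{short} if it joins cyclically adjacent points. Each matching has at most $R+1$ short arcs. So we can choose $h$ of the points, including the ends of all short arcs, and place the points of the meander on $O$ so that the chosen ones are the marked points. Draw the arcs and the diagonals as chords in the two hemispheres, and push the short arcs into $O$.

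The resulting $1$-manifold $G$ is normal. The only thing to check concerns an arc with both ends on one closed edge of $O$. Such an arc is short or encloses a short arc within that edge. The ends of a short arc are marked, so the arc is itself short and has been pushed onto the edge.

Each $x_e(G)$ is a Presburger function of the meander and the chosen points. Unless it is $-1$, it counts either the points in an interval, or the points in an interval that are matched outside a given interval. The latter count is a sum of at most $R$ lengths of intersections of intervals and their complements.

Let $Y$ consist of the vectors $(a,(x_e(G)+2)_e)$, where $G$ is obtained in this way from a meander $\mu$, connected or not, such that $(a,\mu)$ is in the Presburger set used to represent $A$. If $\mu$ is connected, then $G$ is an equator. Conversely, if $G$ has the same coordinates as an equator, then it is isotopic to that equator, and so $\mu$ is connected. Finally, only finitely many connected meanders have fewer than $h$ points. The values of $a$ that they represent form a Presburger set $A_0$, and we add $A_0\times\N^l$ to $Y$.
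\end{proof}

We also need the following lemma, which is proved in Section~\ref{sec:hyperbolic}. We say that $C$ \dfn{fills} if every curve in $\Sigma$ has positive intersection number with some $c_i$.

\begin{lemma}\label{lem:hyperbolic}
If $K$ is the unknot, and the curves in $C$ are pairwise non-isotopic and fill, then $K_C$ is hyperbolic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:re}]
By Theorem~\ref{thm:meander}, we can apply Proposition~\ref{prop:encode} to $A$. By a theorem of Ginsburg and Spanier \cite{GS}, the Presburger set $Y$ is a finite union of sets of the form
\begin{equation}\label{eq:linear}
y+\N w_1+\cdots+\N w_t.
\end{equation}
Allowing some $w_j$ to be zero, we use the same $t$ for all of them.

Choose one marked point of $\Sigma_0$ to be $p_0$, and choose a small disk, disjoint from the $d_i$, around a different marked point. Replace that point by $t+1$ triples of marked points, lying in disjoint subdisks of the small disk. Call the resulting marked sphere $\Sigma$. Let $d$ be the boundary of the small disk. For $0\leq j\leq t$, let $b_j$ be a curve in the $j$th subdisk that surrounds two of its three points. Put
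\[
C=(b_0,b_1,\dots,b_t,d,d_1,\dots,d_l,\dots),
\]
where further curves are added at the end so that $C$ fills and its curves are pairwise non-isotopic. If $K$ is the unknot, then $K_C$ is hyperbolic by Lemma~\ref{lem:hyperbolic}.

If a curve meets an equator exactly twice, then collapsing one of its sides to a marked point produces a new equator. By the bigon criterion, this does not change intersection numbers with curves on the other side. So an equator $\Gamma$ of $\Sigma$ with $m(d,\Gamma)=1$ gives an equator of $\Sigma_0$ with the same numbers $m(d_i,\cdot)$. Conversely, any equator of $\Sigma_0$ comes from such a $\Gamma$ that passes once through each subdisk. By Equation~\eqref{eq:pillow}, we can choose its arcs in the subdisks so that $m(b_0,\Gamma),\dots,m(b_t,\Gamma)$ are any prescribed positive integers.

It follows that a positive integer $a$ is in $A$ if and only if some equator $\Gamma$ of $\Sigma$ satisfies $m(b_0,\Gamma)=a$, $m(d,\Gamma)=1$, and
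\[
\bigl(m(b_0,\Gamma),m(d_1,\Gamma),\dots,m(d_l,\Gamma)\bigr)=y+\sum_{j=1}^t\bigl(m(b_j,\Gamma)-1\bigr)w_j
\]
for one of the sets~\eqref{eq:linear}.

Take the last two of these conditions, and replace each $m(c,\Gamma)$ by minus the Thurston-Bennequin invariant of the corresponding belt. Add the equations saying that the frame is maximal. This gives finitely many systems of linear equations in $\btb$, and we let $Z$ be the union of their solution sets. By Theorem~\ref{thm:class}, the non-destabilizable representatives with maximal frame are exactly the links $\Lambda(L,\Gamma)$, and for these $-\tb(\gamma_i)=m(c_i,\Gamma)$. Since $\gamma_1$ is the belt over $b_0$, the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolicity of belted cables}\label{sec:hyperbolic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lemma~\ref{lem:hyperbolic} is an instance of the principle that lifts of filling curves to Seifert fibered spaces have hyperbolic complements; see \cite{CRM}. In our setting there is a short direct argument.

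\begin{proof}[Proof of Lemma~\ref{lem:hyperbolic}]
Since $K$ is the unknot, the hoop is a core of the complement of $V$. So the exterior $X$ of $K_C$ is $P\times S^1$ with neighborhoods of the belts removed. It is irreducible, because the belts are homotopically essential in the irreducible manifold $P\times S^1$. The levels containing the belts meet $X$ in incompressible surfaces, which cut $X$ into copies of $P\times[0,1]$.

Let $T\subset X$ be an incompressible torus that meets these surfaces minimally. A handlebody contains no incompressible torus, so $T$ is cut into incompressible annuli. Their boundary circles are all isotopic in $P$ to one circle $c$. Each annulus is either vertical in its copy of $P\times[0,1]$ or parallel to an annulus in one end. In the second case, minimality shows that the annulus in the end contains a belt $\gamma_i$, and then $c$ is isotopic to $c_i$.

If $c$ is parallel to $\partial P$, then all the annuli are vertical and $T$ is parallel to a component of $\partial P\times S^1$. Otherwise $c$ intersects some $c_j$ essentially, so $T$ misses the level of $\gamma_j$. After cutting along that level, $T$ has a highest annulus and a lowest annulus, and neither is vertical. At most one $c_i$ is isotopic to $c$, so the highest and lowest belt levels that $T$ meets are both the level of $\gamma_i$. Every annulus of $T$ then joins the two sides of $\gamma_i$ in this level. The innermost annuli above and below have the same boundary, so $T$ is parallel to the boundary of a neighborhood of $\gamma_i$.

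Thus every incompressible torus in $X$ is boundary parallel. A Seifert fibered space with this property has at most three boundary components, while $X$ has more. So $X$ is hyperbolic by Thurston's theorem \cite{Th}.
\end{proof}

\end{document}
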